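# Dynamical correlation amplitudes for the XXZ spin chain in the disordered regime

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive closed expressions for the amplitudes of the threshold singularities of the longitudinal and transverse structure factors of the zero-field XXZ chain. They hold at every momentum and include states with any number of spinons. The same amplitudes fix the leading oscillating terms of the correlation functions inside the light cone. Lukyanov's conjectured static amplitude follows as a limiting case.

---

The XXZ spin chain,

$$
\mathbf H=-\frac J2\sum_{k}\big(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+\Delta\,\sigma^z_k\sigma^z_{k+1}\big),\qquad J>0, \tag{1}
$$

is gapless for $\Delta=\cos\pi\eta$ with $0<\eta<1$. We use the notation

$$
K=\frac1{2\eta},\qquad \xi=\frac{\eta}{1-\eta},\qquad 
\Lambda=\frac{\Gamma\big(\frac{\eta}{2-2\eta}\big)}{2\sqrt\pi\,\Gamma\big(\frac1{2-2\eta}\big)} . \tag{2}
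$$

The elementary excitations are spinons, with momentum $0<p<\pi$, rapidity $\theta=\log\tan(p/2)$ and energy $\varepsilon(p)=v\sin p$, where $v=J\sin(\pi\eta)/(1-\eta)$. We study the ground-state correlators and structure factors

$$
C^a(n,t)=\langle\,\sigma^a_n(t)\,\sigma^a_0(0)\,\rangle,\qquad 
S^a(q,\omega)=\sum_n\int dt\;e^{i\omega t-iqn}\,C^a(n,t),\qquad a=x,z. \tag{3}
$$

At equal times, bosonization [1] gives the leading term of each harmonic,

$$
C^x\simeq F\,n^{-\eta}-(-1)^n\tilde F\,n^{-\eta-1/\eta},\qquad 
C^z\simeq-\frac1{\pi^2\eta\,n^2}+(-1)^nA\,n^{-1/\eta}. \tag{4}
$$

Introduce, for $|\alpha|<1$, the function

$$
D(\alpha)=\Lambda^{\alpha^2/\eta}\exp\Big\{-\int_0^\infty\frac{dy}y\Big(\frac{\sinh^2(\alpha y)}{\sinh y\,\sinh(\eta y)\cosh((1-\eta)y)}-\frac{\alpha^2}\eta\,e^{-2y}\Big)\Big\}, \tag{5}
$$

which also appears as the amplitude of the string correlator [2]. Lukyanov and Zamolodchikov [3] found $F=D(\eta)/\big(2(1-\eta)^2\big)$, and Lukyanov [4] conjectured that

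$$
A=\frac8{\pi^2}\,\Lambda^{1/\eta}\exp\Big\{\int_0^\infty\frac{dy}y\Big(\frac{\sinh((2\eta-1)y)}{\sinh(\eta y)\cosh((1-\eta)y)}-\frac{2\eta-1}\eta\,e^{-2y}\Big)\Big\}. \tag{6}
$$

Lukyanov and Terras [5] later obtained $F$, $\tilde F$ and $A$ from form factors of the XYZ chain, and computed the first corrections to (4).

These constants describe $S^a$ only at low energy, near $q=0$ and $q=\pi$. At other momenta $S^a$ is singular at the threshold $\omega=\varepsilon(q)$, with exponents known from mobile impurity theory [6,7]. In a nonzero magnetic field the amplitudes can be written as Fredholm determinants [8,9]. In zero field, Caux, Konno, Sorrell and Weston [10] computed the two-spinon part of $S^z$. They noted that all transverse form factors vanish in the gapless limit, and left the required resummation open. To our knowledge, the full zero-field threshold amplitude has not been found in either channel for $\Delta\ne0$.

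In this letter we obtain both amplitudes. Only one new constant is needed,

$$
b=2\exp\Big\{\int_0^\infty\frac{dy}{2y}\Big(\frac{\coth(\eta y)}{\cosh^2((1-\eta)y)}-\frac1{\eta y}\Big)\Big\}. \tag{7}
$$

With $A$ given by (6), put

$$
\boxed{\;B_z=\frac{\sqrt{2bA}}{\eta},\qquad B_x=\frac{\pi(1-\eta)F}{4\Lambda}\,B_z\;}\qquad \nu_z=K,\qquad\nu_x=K+\eta-1 . \tag{8}
$$

Then for every $-1<\Delta<1$ and every fixed $0<q<\pi$, as $\omega\to\varepsilon(q)+0$,

$$
\boxed{\;S^a(q,\omega)\simeq\frac{2\pi B_a}{\Gamma(\nu_a)}\;\cot^{2K-1}\!\Big(\frac q2\Big)\;\frac{\big(\omega-\varepsilon(q)\big)^{\nu_a-1}}{\varepsilon(q)^{\nu_a}}\;} \tag{9}
$$

The same constants govern the long-time behavior. On a ray $n=vt\cos p_0$ with $0<p_0<\pi$, define

$$
s=\sqrt{v^2t^2-n^2},\qquad
\Psi=\frac{e^{i(p_0n-s+\pi/4)}}{\sqrt{2\pi s}}\Big[\cot^{2K-1}\Big(\frac{p_0}2\Big)+(-1)^n\tan^{2K-1}\Big(\frac{p_0}2\Big)\Big]. \tag{10}
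$$

For $-1<\Delta<0$ and $t\to+\infty$,

$$
\begin{aligned}
C^z(n,t)&=B_z\,\Psi\,(is)^{-\nu_z}+(-1)^nA\,(is)^{-2K}+\dots,\\
C^x(n,t)&=F\,(is)^{-\eta}+B_x\,\Psi\,(is)^{-\nu_x}+\dots
\end{aligned} \tag{11}
$$

Since $K>1/2$, the leading term of $C^z$ inside the light cone is the one with amplitude $B_z$, and the term with amplitude $A$ is a correction to it. For $\Delta>0$ the terms (11) are still present, but bound states add others, which we do not compute.

What follows is a derivation at the level usual in the theory of integrable chains, not a mathematical proof. It takes three things from the literature:

- the mobile impurity description of states near the threshold;
- standard properties of the infinite six-vertex model;
- the sine-Gordon form factors, their cluster property, and the expectation values conjectured in [3], on which $F$ also rests.

We do not assume that (6) is the amplitude in (4). That amplitude is called $A'$ below, and $A'=A$ will follow.

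Let $V_{\alpha_+,\alpha_-}$ be the exponential fields of the Gaussian model, normalized by

$$
\langle V^\dagger_{\alpha_+,\alpha_-}(n,t)\,V_{\alpha_+,\alpha_-}(0,0)\rangle=g_+^{K\alpha_+^2}\,g_-^{K\alpha_-^2},\qquad g_\pm=\frac1{i(vt\mp n)+0}. \tag{12}
$$

In particular $V_{\alpha,\alpha}=e^{i\alpha\varphi/2\sqrt\eta}$. At low energy [5],

$$
\begin{aligned}
\sigma^+_n&=\sqrt{F/2}\;V_{\eta,\eta}+\tfrac12(-1)^n\sqrt{\tilde F}\,\big(V_{\eta+1,\eta-1}+V_{\eta-1,\eta+1}\big)+\dots,\\
\sigma^z_n&=\frac{\partial_t\varphi}{2\pi v\sqrt\eta}-i(-1)^n\sqrt{A'/2}\;\big(V_{1,-1}-V_{-1,1}\big)+\dots
\end{aligned} \tag{13}
$$

The inequality $|\sin(p_1+p_2)|\le|\sin p_1|+|\sin p_2|$ is strict unless one of the momenta is a multiple of $\pi$, and bound states lie above the threshold. A state near the threshold therefore contains exactly one hard spinon, together with a cloud of arbitrarily many soft excitations. The cloud is created by a field $V_{\alpha_+,\alpha_-}$ [6,7], so these states contribute to $C^a$ the amount

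$$
\int_0^\pi\frac{dp}{2\pi}\;w_a(p)\,e^{ipn-i\varepsilon(p)t}\,g_+^{\nu_+}g_-^{\nu_-}\;+\;(n\to-n),\qquad\nu_\pm=K\alpha_\pm^2 . \tag{14}
$$

Our task is to find the weight $w_a(p)$, summed over the two spinon polarizations.

In zero field the charges $\alpha_\pm$ do not depend on $p$ [6], so they can be read off at $p\to0$. There the spinon is a right-mover, and its emission changes $\alpha_+$ by $\pm1$ and leaves $\alpha_-$ unchanged. The clouds of lowest dimension produced by the uniform terms in (13) are $V_{\eta-1,\eta}$ for $\sigma^+$ and $V_{\pm1,0}$ for $\sigma^z$. Hence

$$
(\nu_+,\nu_-)=\big(K(1-\eta)^2,\;K\eta^2\big)\ \text{ for }a=x,\qquad(\nu_+,\nu_-)=(K,0)\ \text{ for }a=z, \tag{15}
$$

and $\nu_++\nu_-=\nu_a$. The staggered terms in (13) produce the mirror term in (14). All other clouds have larger dimensions.

At the two ends of the band, $w_a$ is determined by the Gaussian model. Consider the states created by $V_{\alpha,\alpha_-}$ in which one right-moving spinon has a momentum $p$ much larger than all other momenta, and leaves behind the cloud $V_{\alpha-1,\alpha_-}$. Their weight is that of the cloud multiplied by

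$$
\frac{dp}{2\pi p}\;c(\alpha)\,\Big(\frac p2\Big)^{K(2\alpha-1)}. \tag{16}
$$

The power is the difference $K\alpha^2-K(\alpha-1)^2$ required by scaling. The coefficient $c(\alpha)$ does not depend on $\alpha_-$, because the two chiralities decouple. By charge conjugation, the transition $\alpha\to\alpha+1$ has coefficient $c(-\alpha)$. By parity, the same rule holds for left-movers.

Apply (16) to (13). For the current term, write $\sigma^z\simeq(i\pi v\alpha)^{-1}\partial_tV_{\alpha,\alpha}$ with $\alpha\to0$, and set $c_0=\lim_{\alpha\to0}c(\alpha)/\alpha^2$. At $p=\pi-k$ with $k\to0$ the hard spinon is a left-mover, emitted from the staggered terms: $V_{\eta-1,\eta+1}\to V_{\eta-1,\eta}$ and $V_{\pm1,\mp1}\to V_{\pm1,0}$. Adding the two polarizations, we get

$$
\begin{aligned}
p\to0:&\quad w_x\simeq\tfrac12F\,c(\eta)\,(p/2)^{-K},&\quad w_z&\simeq\tfrac4{\pi^2}\,c_0\,(p/2)^{1-K},\\
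k\to0:&\quad w_x\simeq\tfrac14\tilde F\,c(1+\eta)\,(k/2)^{K},&\quad w_z&\simeq\tfrac12A'\,c(1)\,(k/2)^{K-1}.
\end{aligned} \tag{17}
$$

We now show that integrability fixes $w_a$ across the whole band. The starting point is a lattice identity of the kind used in [11]. Let $R(u)$ be the six-vertex $R$-matrix with weights $\sin((1-\eta)(\pi-u))$, $\sin((1-\eta)u)$ and $\sin((1-\eta)\pi)$. With $P$ the permutation, it satisfies

$$
R_{0j}(0)\propto P_{0j},\qquad R_{0j}(u)R_{0j}(-u)\propto1,\qquad R_{0j}(\pi-u)=\sigma_0^x\,R_{0j}^{t_0}(u)\,\sigma_0^x .
$$

On a ring of $L$ sites with inhomogeneities $u_j$, put

$$
\mathcal T(u)=R_{0L}(u-u_L)\cdots R_{01}(u-u_1),\qquad \mathbf T=\mathrm{tr}_0\,\mathcal T,\qquad \mathbf X^a=\mathrm{tr}_0(\sigma_0^a\,\mathcal T).
$$

At $u=u_j$ the permutation removes the trace. Up to a common factor,

$$
\mathbf T(u_j)=UW,\qquad \mathbf X^a(u_j)=U\sigma_j^aW,
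$$

where $U=R_{j,j-1}\cdots R_{j1}$ and $W=R_{jL}\cdots R_{j,j+1}$. The other two properties of $R$ give $\mathcal T(u+\pi)\propto\sigma_0^x\,(\mathcal T^{-1}(u))^{t_0}\,\sigma_0^x$. So, again up to a common factor,

$$
\mathbf T(u_j+\pi)=W^{-1}U^{-1},\qquad \mathbf X^a(u_j+\pi)=\kappa_a\,W^{-1}\sigma_j^aU^{-1},
$$

with $\kappa_x=1$ and $\kappa_z=-1$. It follows that

$$
\mathbf X^a(u)\,\mathbf T^{-1}(u)=\kappa_a\,\mathbf T^{-1}(u+\pi)\,\mathbf X^a(u+\pi) \tag{18}
$$

at all $L$ points $u=u_j$. In the homogeneous chain (18) therefore holds up to $O(u^L)$, an error that disappears for small $u$ as $L\to\infty$.

Denote the left side of (18) in the homogeneous chain by $\sigma^a(u)$, so that $\sigma^a(0)=\sigma^a_1$. Let $\Phi_a(\theta,u)$ be the amplitude with which $\sigma^a(u)$ creates the hard spinon and its cloud from the ground state. We normalize it by $|\Phi_a(\theta,0)|^2d\theta=w_a\,dp$, and use three standard facts about the limit $L\to\infty$.

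(i) The ground-state eigenvalue of $\mathbf T(u)$ has no zeros in the strip $0\le\mathrm{Re}\,u\le\pi$ [12]. Since $\mathbf X^a$ is entire, $\Phi_a$ is analytic there.

(ii) The hard spinon multiplies that eigenvalue by $\rho(\theta+iu)$, where $\rho(\lambda)=(1+ie^\lambda)/(1-ie^\lambda)$ [12]. The clouds (15) do not change it at leading order.

(iii) The generator of the corner transfer matrix acts as a Lorentz boost [13]. It sends $\theta\to\theta+\delta$ and $u\to u+i\delta$, and rescales the soft momenta as $k_\pm\to e^{\pm\delta}k_\pm$.

The spectral density of the cloud is proportional to $k_+^{\nu_+-1}k_-^{\nu_--1}$. Hence (iii) gives

$$
\Phi_a(\theta,u)=e^{(\nu_--\nu_+)\theta/2}\,\phi_a(\theta+iu) \tag{19}
$$

for some function $\phi_a$. Take the matrix element of (18), and use (ii) and $\rho(\lambda+i\pi)=1/\rho(\lambda)$. The result is

$$
\phi_a(\lambda+i\pi)=\kappa_a\,\phi_a(\lambda)/\rho(\lambda). \tag{20}
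$$

The function $1+\kappa_a\rho$ solves (20) and has neither zeros nor poles in $0\le\mathrm{Im}\,\lambda\le\pi$. By (i), the ratio $\phi_a/(1+\kappa_a\rho)$ is therefore entire and $i\pi$-periodic.

The four powers in (17) say precisely that this ratio is bounded as $\lambda\to\pm\infty$. The same powers apply for $u\neq0$, since the low-energy expansion of $\sigma^a(u)$ starts with fields of the same dimensions. By Liouville's theorem the ratio is constant.

At $u=0$ we have $|1+\rho|=2\cos(p/2)$, $|1-\rho|=2\sin(p/2)$ and $dp=\sin p\,d\theta$. With (15), this gives

$$
w_x(p)=B_x\tan^{-K}(p/2),\qquad w_z(p)=B_z\tan^{1-K}(p/2). \tag{21}
$$

Comparison with (17) expresses each constant in two ways:

$$
B_x=\tfrac12F\,c(\eta)=\tfrac14\tilde F\,c(1+\eta),\qquad B_z=\tfrac4{\pi^2}\,c_0=\tfrac12A'\,c(1). \tag{22}
$$

It remains to compute $c(\alpha)$. As in [3,5], we open a small gap by the perturbation $\cos\sqrt\eta\,\varphi$. This gives the sine-Gordon model, the scaling limit of the XYZ chain. Its solitons, of mass $M$, become the spinons at momenta $p\gg M$, and (16) becomes the cluster property of their form factors [14].

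The expectation values are [3]

$$
\langle V_{\alpha,\alpha}\rangle^2=(M/4)^{2K\alpha^2}/D(\alpha).
$$

Since $c(\alpha)$ does not depend on the scale, we may set $M=4$. A fast soliton then has $p/2=e^{|\theta|}$.

Take a soliton–antisoliton pair with $\theta_1\to+\infty$ and $\theta_2\to-\infty$, and apply (16) once in each chirality. What remains is the expectation value of $V_{\alpha-1,\alpha-1}$. Therefore, with $\theta=\theta_1-\theta_2$,

$$
f_\alpha(\theta)\equiv\frac{|\langle\theta_1,\theta_2|V_{\alpha,\alpha}|0\rangle|^2}{\langle V_{\alpha,\alpha}\rangle^2}\;\simeq\;c(\alpha)^2\,\frac{D(\alpha)}{D(1-\alpha)}\;e^{K(2\alpha-1)\theta}. \tag{23}
$$

In the two cases we need, the left side is known in closed form [14,15]:

$$
f_\eta=\bigg|\frac{2\,G(\theta)\,e^{\theta/2\xi}}{\xi\sinh\frac{\theta+i\pi}\xi}\bigg|^2,\qquad 
f_{\alpha\to0}\simeq\bigg|\frac{\pi\alpha\,G(\theta)}{2\eta\cosh\frac\theta2\,\cosh\frac{\theta+i\pi}{2\xi}}\bigg|^2 . \tag{24}
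$$

Here $G$ is the minimal form factor, normalized by $G(-i\pi)=1$. For real $\theta$,

$$
|G(\theta)|^2=\sinh^2\frac\theta2\;\exp\int_0^\infty\frac{dy}y\,h(y)\Big(\cosh2y\,\cos\frac{2y\theta}\pi-1\Big),\qquad 
h(y)=\frac1{\sinh2y}-\frac{\coth\xi y}{2\cosh^2y}.
$$

At small $y$ we have $h\simeq(1-K)/y$, and this singular part contributes $-(1-K)\theta$ to the exponent. The rest of the oscillating integral vanishes as $\theta\to\infty$ by the Riemann–Lebesgue lemma. Using $\int_0^\infty\frac{dy}y\big(\frac1{\sinh2y}-\frac1{2y}\big)=-\log2$, we obtain

$$
|G(\theta)|^2\simeq\tfrac14\,e^{K\theta}\exp\Big\{-\int_0^\infty\frac{dy}y\Big(h(y)-\frac{1-K}y\Big)\Big\}=\tfrac14\,b\,e^{K\theta}, \tag{25}
$$

with $b$ as in (7). Since $1/\xi=2K-1$, Eqs. (24) become

$$
f_\eta\simeq\frac{4b}{\xi^2}\,e^{(1-K)\theta},\qquad f_{\alpha\to0}\simeq\frac{\pi^2b\,\alpha^2}{\eta^2}\,e^{-K\theta}.
$$

Both exponents agree with (23).

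We also need two properties of the function (5):

$$
\frac{D(1-\eta)}{D(\eta)}=\frac{\pi^2A}{8\Lambda^2},\qquad D(1-\alpha)\simeq\frac{\pi^2}8A\,\alpha^2\quad(\alpha\to0). \tag{26}
$$

The first follows from $\sinh^2((1-\eta)y)-\sinh^2(\eta y)=-\sinh y\,\sinh((2\eta-1)y)$. For the second, use $\sinh y=2\sinh(\eta y)\cosh((1-\eta)y)-\sinh((2\eta-1)y)$, and extract the divergence with $\int_0^\infty\frac{dy}y(e^{-2\alpha y}-e^{-2y})=-\log\alpha$.

Equation (23) now yields

$$
c(\eta)=\frac{\pi\sqrt{2bA}}{2\,\xi\Lambda},\qquad c_0=\frac{\pi^2\sqrt{2bA}}{4\eta}. \tag{27}
$$

Substituting (27) in the first expression for each constant in (22) gives (8).

To obtain (9), insert in (14) the representation

$$
g_\pm^\nu=\frac1{\Gamma(\nu)}\int_0^\infty dk\,k^{\nu-1}e^{-ik(vt\mp n)}.
$$

Momentum conservation reads $q=p+k_+-k_-$. To first order in $k_\pm$, energy conservation reads $\omega-\varepsilon(q)=\varepsilon(q)(\tau k_++k_-/\tau)$, where $\tau=\tan(q/2)$. Integration over $k_\pm$ gives

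$$
S^a\simeq\frac{2\pi\,w_a(q)\,\tau^{\nu_--\nu_+}}{\Gamma(\nu_a)}\;\frac{(\omega-\varepsilon(q))^{\nu_a-1}}{\varepsilon(q)^{\nu_a}} .
$$

By (15) and (21), $w_a(q)\,\tau^{\nu_--\nu_+}=B_a\,\tau^{1-2K}$ in both channels. This is (9).

At large times the integral (14) has a stationary point at $p=p_0$, where the phase equals $p_0n-s$ and its second derivative equals $s$. On this ray $vt\mp n=s\tan^{\pm1}(p_0/2)$, and the mirror term amounts to $p_0\to\pi-p_0$. This gives the terms containing $\Psi$ in (11). The other two terms come from (13). States with several hard spinons contribute $O(t^{-2})$ for $-1<\Delta<0$ [6].

The second expression for each constant in (22) has not been used so far. The one-soliton form factor of $V_{\alpha,\alpha-1}$ is a pure exponential in $\theta$, with squared modulus $Z(\alpha)\,e^{K(2\alpha-1)\theta}$. Applying (16) at $\theta\to+\infty$ and at $\theta\to-\infty$ gives

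$$
Z(\alpha)=\frac{c(\alpha)}{D(1-\alpha)}=\frac{c(1-\alpha)}{D(\alpha)}. \tag{28}
$$

Let $\alpha\to0$. By (26), $c(1)=8c_0/(\pi^2A)=2B_z/A$, and then (22) gives $A'=A$. Thus the conjecture (6) follows from carrying the exactly normalized spin current from one end of the spinon band to the other.

In the transverse channel the same step gives a sharp test. The function $Z(\alpha)$ is the constant $\mathbf Z_1(a)$ proposed in [16], Eq. (3.1), taken at $a=(2\alpha-1)/4\sqrt\eta$ and $M=4$. That formula gives

$$
\frac{Z(\eta)}{Z(1+\eta)}=\Lambda^2\exp\Big\{2\int_0^\infty\frac{dy}y\Big(e^{-2y}-\frac{e^{-y}\cosh\eta y}{\cosh((1-\eta)y)}\Big)\Big\}=4\eta^2\Lambda^4 .
$$

Then (22), (26) and (28) predict

$$
\tilde F=\pi^2\eta^2\Lambda^2\,F\,A . \tag{29}
$$

This is equivalent to the integral formula for $\tilde F$ obtained in [5] from the XYZ chain. It tests the transverse weight (21) for all $\eta$.

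At the free fermion point we have $b=1$ and $\Lambda=1/2$, so $B_z=4/\pi$ and $B_x=F$. Equation (9) reproduces the elementary threshold value $S^z=8/\big(v(1-\cos q)\big)$, and (29) gives the known ratio $\tilde F/F=1/8$.

The transverse weight can be verified directly at this point. On a ring, the matrix elements of $\sigma^+$ are Cauchy-type products. Raising the top fermion of the final Fermi sea by $p$ multiplies the squared matrix element by $\chi(p)/\chi(0)$, where

$$
\chi(p)=\prod_{j=1}^{L/2}\frac{\sin^2\big(\frac p2+\frac{\pi j}L\big)}{\sin^2\big(\frac p2+\frac{\pi(j-1/2)}L\big)} .
$$

Here $\chi(0)=L$, and $\chi(p)\to\cot(p/2)$ as $L\to\infty$. Since $\nu_x=\eta$ at $\Delta=0$, Eq. (14) predicts the ratio $w_x(p)/(FL)$. By (21) this equals $\cot(p/2)/L$, as required.

We can also compare with the exact two-spinon weight of [10], which in our notation is

$$
\frac{4K^2\,|G(\theta_1-\theta_2)|^2}{\big|\cosh\frac{\theta_1-\theta_2+i\pi}{2\xi}\big|^2}\;\frac{dp_1\,dp_2}{(2\pi)^2}.
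$$

When either spinon has a small momentum $k$, the two regions together give the density $8K^2b\,\tan^{1-K}(p/2)\,(k/2)^{K-1}$. This equals $w_z(p)$ times the one-spinon weight (16) of the cloud, because $\frac12B_z\,c(1)=8K^2b$.

The full spectral density of the cloud is $k^{K-1}/\Gamma(K)$. Hence two-spinon states carry a fraction of the threshold singularity of $S^z$ that is independent of $q$,

$$
r=\frac{\Gamma(K)\,B_z}{2^K\pi A}. \tag{30}
$$

Positivity requires $r\le1$, which nothing in the calculation enforces. The Table gives $r$ at three points where the integral (7) can be done.

In the limit $\Delta\to-1$,

$$
b\simeq2^{-1/6}e^{-6\zeta'(-1)}\sqrt{\xi/\pi},\qquad A\simeq\sqrt{8\xi/\pi^3},\qquad r\to2^{-5/6}e^{-3\zeta'(-1)}=0.9218\ldots
$$

The ratio $B_x/B_z$ tends to $1/4$, the same limit as $F/A$. The amplitudes themselves diverge, for the reason explained in [4]: the leading irrelevant operator becomes marginal. The domain of validity of (9) and (11) shrinks accordingly, and these formulas do not apply at $\Delta=-1$.

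| $\Delta$ | $b$ | $B_z$ | $B_x$ | $r$ |
|---|---|---|---|---|
| $1/2$ | $2^{-1/2}\,e^{-2\mathcal C/\pi}$ | 0.714 | 0.283 | 0.992 |
| $0$ | $1$ | 1.273 | 0.588 | 1 |
| $-1/2$ | $2^{1/2}\,e^{7\zeta(3)/4\pi^2}$ | 1.837 | 0.810 | 0.994 |

*Table. Values of (7), (8) and (30), with $A$ as tabulated in [4]. Here $\mathcal C$ is Catalan's constant.*

**References**

[1] Luther, A. and Peschel, I.: Phys. Rev. **B12**, 3908 (1975).

[2] Bortz, M., Sato, J. and Shiroishi, M.: String correlation functions of the spin-1/2 Heisenberg XXZ chain. cond-mat/0612348.

[3] Lukyanov, S. and Zamolodchikov, A.: Exact expectation values of local fields in the quantum sine-Gordon model. Nucl. Phys. **B493**, 571 (1997).

[4] Lukyanov, S.: Correlation amplitude for the XXZ spin chain in the disordered regime. cond-mat/9809254.

[5] Lukyanov, S. and Terras, V.: Long-distance asymptotics of spin-spin correlation functions for the XXZ spin chain. hep-th/0206093.

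[6] Pereira, R.G., White, S.R. and Affleck, I.: Exact edge singularities and dynamical correlations in spin-1/2 chains. Phys. Rev. Lett. **100**, 027206 (2008).

[7] Karimi, H. and Affleck, I.: Phys. Rev. **B84**, 174420 (2011); Imambekov, A., Schmidt, T.L. and Glazman, L.I.: Rev. Mod. Phys. **84**, 1253 (2012).

[8] Kitanine, N., Kozlowski, K.K., Maillet, J.M., Slavnov, N.A. and Terras, V.: arXiv:0903.2916; Shashi, A., Panfil, M., Caux, J.-S. and Imambekov, A.: arXiv:1010.2268.

[9] Kozlowski, K.K.: arXiv:1811.06076 and arXiv:1903.00207.

[10] Caux, J.-S., Konno, H., Sorrell, M. and Weston, R.: arXiv:1012.3554; Exact form-factor results for the longitudinal structure factor of the massless XXZ model in zero field. J. Stat. Mech. P01007 (2012).

[11] Kitanine, N., Maillet, J.M. and Terras, V.: Nucl. Phys. **B554**, 647 (1999); Aufgebauer, B. and Klümper, A.: J. Phys. **A45**, 345203 (2012).

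[12] Johnson, J.D., Krinsky, S. and McCoy, B.M.: Phys. Rev. **A8**, 2526 (1973); Klümper, A., Batchelor, M.T. and Pearce, P.A.: J. Phys. **A24**, 3111 (1991).

[13] Baxter, R.J.: Exactly solved models in statistical mechanics. London: Academic Press, 1982; Thacker, H.B.: Physica **D18**, 348 (1986).

[14] Smirnov, F.A.: Form factors in completely integrable models of quantum field theory. Singapore: World Scientific, 1992; Delfino, G., Simonetti, P. and Cardy, J.L.: Phys. Lett. **B387**, 327 (1996).

[15] Lukyanov, S.: Form-factors of exponential fields in the sine-Gordon model. Mod. Phys. Lett. **A12**, 2543 (1997).

[16] Lukyanov, S. and Zamolodchikov, A.: Form factors of soliton-creating operators in the sine-Gordon model. hep-th/0102079.
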